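\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\va}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fE}{\mathfrak A_{\rm exp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Hold}{\operatorname{Hold}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Finite-dimensional attractors for parabolic equations with
state-dependent delay: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider semilinear parabolic equations with a discrete
state-dependent delay. Chueshov and Rezounenko proved that they have
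global and exponential attractors of finite fractal dimension in a space
$\CL$ of histories that are Lipschitz in time. We give a short,
self-contained proof of this theorem. Solutions are compared in the
uniform norm, in which the semigroup is Lipschitz and smoothing on
bounded subsets of $\CL$. The norm of $\CL$ is recovered by
interpolation. The proof needs neither the smallness condition on the
delay nor the two additional Lipschitz hypotheses of the original
statement.
\end{abstract}

\section{Introduction}

In many models of population dynamics the time lag depends on the state
of the system. The resulting delay term is in general not Lipschitz on
the space $C$ of continuous histories, and uniqueness may fail there even
for scalar equations; see the survey \cite{HKWW}. The usual remedy is to
admit only histories that are Lipschitz in time. On bounded sets of such
histories the delay term does satisfy a Lipschitz estimate in the norm of
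$C$. This is the ``almost Lipschitz'' property of \cite{MNP}.

For parabolic equations, compact global attractors in spaces of this kind
were constructed in \cite{RZ}. Chueshov and Rezounenko
\cite[Theorem 4.2]{CR} then obtained finite dimension and an exponential
attractor for an abstract class of equations, in the phase space $\CL$
described below. Their proof combines a Lyapunov functional containing a
delay compensator, the theory of closed semigroups, and a quasi-stability
estimate in $\CL$ (see \cite{Ch} for this method). The compensator leads
to a smallness condition on the delay. The quasi-stability estimate
calls for two further hypotheses on the nonlinear terms.

In this paper we prove the same conclusions without these tools and
without the three restrictions (Theorem~\ref{th:main}). The argument has
three ingredients.
\begin{enumerate}
\item Since the non-delayed term has a potential, the \emph{whole}
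nonlinearity is almost Lipschitz from $C$ into the negative space
$H_{-1/2}$. Well-posedness then follows from the contraction principle.
\item The dissipativity hypotheses of \cite{CR} give an energy inequality
with an arbitrarily large damping coefficient. This dominates the delay
term for every length of the delay.
\item One estimate for the linear equation does the rest. Applied to a
solution, it gives a compact absorbing set on which the distances of $C$
and $\CL$ are H\"older equivalent. Applied to a difference of solutions,
it gives a smoothing property in $C$.
\end{enumerate}
The choice of norm is what removes the extra hypotheses. A Lipschitz
estimate in $\CL$ has to pass from $H_{-1/2}$ to $H_{1/2}$, and the
corresponding kernel $t^{-1}$ in Duhamel's formula is not integrable. We
only pass from $H_{-1/2}$ to $H_{1/4}$.

The individual devices are known. The setting, the estimate of the delay
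term and the bounds in Theorem~\ref{th:wp} come from \cite{CR}; we prove
them again. The comparison argument in Proposition~\ref{pr:diss} is
Halanay's \cite{Hal}. Superlinear dissipation was used to control delays
of arbitrary length in reaction-diffusion equations by Li \cite{Li} and,
for state-dependent delays, by Wang and Li \cite{WL}, who obtain pullback
attractors. The covering argument of Section~\ref{sec:dim} is that of
Efendiev, Miranville and Zelik \cite{EMZ}, with the passage to continuous
time as in \cite{EFNT}; see \cite{CS} for its relation to
quasi-stability. Exponential attractors for other classes of delay
equations are constructed in \cite{Pr,HC}. Our contribution is the
reduction of the theorem of \cite{CR} to these elementary arguments.
Only textbook facts are used without proof.

\section{Model description}

Let $H$ be a real separable Hilbert space with norm $\|\cdot\|$ and inner
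product $\langle\cdot,\cdot\rangle$. Given $r>0$ and $h\in H$, we study
the problem
\begin{equation}\label{eq}
\dot u(t)+Au(t)+F(u_t)+G(u(t))=h,\quad t>0,\qquad u_0=\va,
\end{equation}
where $u_t(\theta)=u(t+\theta)$ for $\theta\in[-r,0]$. We write
$C=C([-r,0];H)$ and denote its maximum norm by $|\cdot|_C$.

\begin{assumption}[Basic hypotheses]\label{as:basic}\leavevmode
\begin{itemize}
\item[\bf(A)] $A$ is a positive self-adjoint operator in $H$ with compact
inverse and least eigenvalue $\lambda_1>0$. We denote by $H_\sigma$,
$\sigma\in\R$, the associated scale of spaces, with norms
$\|u\|_\sigma=\|A^\sigma u\|$.
\item[\bf(F)] $F(\va)=F_0(\va(-\eta(\va)))$, where $\eta:C\to[0,r]$ is
Lipschitz with constant $L_\eta$, and $F_0:H\to H$ satisfies
\[
\|F_0(u)-F_0(v)\|_\sigma\le L_F\|u-v\|_\sigma,\qquad \sigma=0,\,-1/2 .
\]
\item[\bf(G)] $G:H_{1/2}\to H$ satisfies
\begin{equation}\label{G-lip}
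\|G(u)-G(v)\|\le L_G(\rho)\|u-v\|_{1/2}
\quad\text{if }\|u\|_{1/2},\|v\|_{1/2}\le\rho .
\end{equation}
There is a Fr\'echet differentiable $\Pi:H_{1/2}\to\R$ with
$\Pi'(u)v=\langle G(u),v\rangle$. For some $c_1,c_2>0$,
\begin{equation}\label{G-A}
\langle G(u),Au\rangle\ge-c_1\|u\|_{1/2}^2-c_2,\qquad u\in H_1 .
\end{equation}
\end{itemize}
\end{assumption}

The phase space $\CL$ consists of those $\va\in C$ for which
$\va(0)\in H_{1/2}$ and the norm
\[
|\va|_{\CL}=|\va|_C+\Lip_{[-r,0]}(A^{-1/2}\va)+\|\va(0)\|_{1/2}
\]
is finite. Here $\Lip_J$ is the Lipschitz constant of an $H$-valued
function on $J$. Each of the three terms is lower semicontinuous on $C$,
with the value $+\infty$ allowed. Hence
\begin{equation}\label{lsc}
\va_n\to\va\text{ in }C\quad\Longrightarrow\quad
|\va|_{\CL}\le\liminf_{n\to\infty}|\va_n|_{\CL}.
\end{equation}
The letter $c$ denotes constants that may change from line to line and
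may depend on the data of the equation, including $r$. By (F),
\begin{equation}\label{F-growth}
\|h-F(\va)\|\le c(1+|\va|_C),\qquad \va\in C .
\end{equation}
We put $N(\va)=h-F(\va)-G(\va(0))$, so that the equation reads
$\dot u+Au=N(u_t)$.

\begin{proposition}[Almost Lipschitz nonlinearity]\label{pr:N}
For each $\rho>0$ there are constants $M_\rho$ and $L_\rho$ such that
\begin{align}
\|N(\va)\|&\le M_\rho
&&\text{if } |\va|_C,\ \|\va(0)\|_{1/2}\le\rho,\label{N-bound}\\
\|N(\va)-N(\psi)\|_{-1/2}&\le L_\rho|\va-\psi|_C
&&\text{if } |\va|_{\CL},\ |\psi|_{\CL}\le\rho.\label{N-lip}
\end{align}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{G-lip} and \eqref{F-growth}. For the
second, adding and subtracting $F_0(\va(-\eta(\psi)))$ gives
\[
\|F(\va)-F(\psi)\|_{-1/2}\le
L_F\big(\rho L_\eta+\lambda_1^{-1/2}\big)|\va-\psi|_C .
\]
For $G$ we use the classical symmetry of second derivatives, in finite
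difference form. Let $u=\va(0)$, $v=\psi(0)$ and $x_s=v+s(u-v)$. If
$\|w\|_{1/2}\le1$ and $0<\ep\le1$, then
\begin{multline*}
[\Pi(u+\ep w)-\Pi(u)]-[\Pi(v+\ep w)-\Pi(v)]\\
=\int_0^1\langle G(x_s+\ep w)-G(x_s),u-v\rangle\,ds
\le\ep L_G(\rho+1)\|u-v\| .
\end{multline*}
Dividing by $\ep$ and letting $\ep\to0$, we get
$\langle G(u)-G(v),w\rangle\le L_G(\rho+1)\|u-v\|$. The supremum over $w$
gives $\|G(u)-G(v)\|_{-1/2}\le L_G(\rho+1)|\va-\psi|_C$.
\end{proof}

\section{Well-posedness}

In this section we construct the semigroup. The facts we need about the
linear equation $\dot w+Aw=f$ are collected in Proposition~\ref{pr:lin}
of the Appendix.

\begin{definition}[Strong solution]
A strong solution of \eqref{eq} on $[0,T]$ is a function
$u\in C([-r,T];H)$ with $u_0=\va$ whose restriction to $[0,T]$ belongs to
\[
W_T=L^2(0,T;H_1)\cap H^1(0,T;H)\subset C([0,T];H_{1/2})
\]
and satisfies the equation almost everywhere.
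\end{definition}

The definition in \cite{CR} uses test functions instead. It is equivalent
to this one, because there too $Au$ and $N(u_t)$ belong to $L^2(0,T;H)$.

\begin{theorem}\label{th:wp}
Under Assumption~\ref{as:basic}, for every $\va\in\CL$ and $T>0$ problem
\eqref{eq} has exactly one strong solution on $[0,T]$. If $u,v$ are the
solutions with data $\va,\psi$ and $|\va|_{\CL},|\psi|_{\CL}\le\rho$,
then
\begin{equation}\label{wp}
|u_t|_{\CL}\le c(\rho,T),\qquad
|u_t-v_t|_C\le c(\rho,T)\,|\va-\psi|_C,\qquad 0\le t\le T .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Estimates and uniqueness.} Multiply the equation by $2Au$. By
\eqref{G-A} and \eqref{F-growth},
\begin{equation}\label{Au}
\frac{d}{dt}\|u\|_{1/2}^2+\|Au\|^2\le
2c_1\|u\|_{1/2}^2+c\big(1+|u_t|_C^2\big).
\end{equation}
Since $|u_t|_C^2\le\rho^2+\lambda_1^{-1}\max_{[0,t]}\|u\|_{1/2}^2$,
Gronwall's lemma bounds this maximum. The first estimate in \eqref{wp}
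now follows from \eqref{N-bound} and
\begin{equation}\label{dot-u}
\|\dot u(t)\|_{-1/2}\le\|u(t)\|_{1/2}+\lambda_1^{-1/2}\|N(u_t)\| .
\end{equation}
Next, the energy identity \eqref{energy} for $w=A^{-1/2}(u-v)$ and
\eqref{N-lip} give
\[
|u_t-v_t|_C^2\le|\va-\psi|_C^2+c(\rho,T)\int_0^t|u_s-v_s|_C^2\,ds .
\]
Gronwall's lemma yields the second estimate, and with it uniqueness.

\emph{Existence.} Consider the functions $u\in C([-r,\tau];H)$ with
$u_0=\va$ and $\|u(t)\|_{1/2}\le\rho+1$ on $[0,\tau]$. By
\eqref{N-bound} they satisfy $\|N(u_t)\|\le M$, where $M$ depends only on
$\rho$. Let $\mathcal U$ consist of those for which also
\[
\Lip_{[0,\tau]}(A^{-1/2}u)\le\rho+1+\lambda_1^{-1/2}M .
\]
This set contains the constant continuation of $\va$, and it is closed in
$C([-r,\tau];H)$ by lower semicontinuity. Estimate \eqref{N-lip} holds
for the segments of its elements, with a constant $L$ depending only on
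$\rho$.

For $u\in\mathcal U$ the function $t\mapsto N(u_t)$ is continuous in
$H_{-1/2}$ and bounded in $H$, so it lies in $L^\infty(0,\tau;H)$. Let
$\Phi u$ be the solution of $\dot w+Aw=N(u_t)$, $w(0)=\va(0)$, extended
by $\va$ to $[-r,0]$. Identity \eqref{energy}, applied to $\Phi u$ and to
$A^{-1/2}(\Phi u-\Phi v)$, gives for $u,v\in\mathcal U$ and
$t\in[0,\tau]$
\[
\|\Phi u(t)\|_{1/2}^2\le\rho^2+\tau M^2,\qquad
\|\Phi u(t)-\Phi v(t)\|^2\le\tau L^2\max_{[0,\tau]}\|u-v\|^2 .
\]
Choose $\tau=\tau(\rho)$ with $\tau M^2\le1$ and $\tau L^2<1$. Estimating
$\dot w$ as in \eqref{dot-u}, we see that $\Phi$ maps $\mathcal U$ into
itself and is a contraction. Its fixed point is a strong solution on
$[0,\tau]$. By the first estimate in \eqref{wp}, it can be continued to
$[0,T]$ in steps of a fixed length.
\end{proof}

Thus $S_t\va=u_t$ defines a semigroup on $\CL$. Its attractor will lie in
the set
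\[
X=\big\{\va\in\CL\cap C^1([-r,0];H_{-1/2}):\
\dot\va(0)+A\va(0)+F(\va)+G(\va(0))=h\big\}.
\]
(In \cite{CR} the last condition is printed with $0$ in place of $h$.
This is a misprint: the condition is the equation at $t=0$.)

\section{Long time dynamics}

We add the following dissipativity hypothesis. The notions of attractor
and dimension are recalled in the Appendix.

\begin{assumption}\label{as:diss}
There is a functional $\Pi_0\ge0$ on $H_{1/2}$ with two properties.
\begin{itemize}
\item[\bf(a)] For some $\nu\in[0,1)$ and $c_3,c_4>0$,
\[
-\langle G(u),u\rangle\le\nu\|u\|_{1/2}^2-c_3\Pi_0(u)+c_4,
\qquad u\in H_{1/2}.
\]
\item[\bf(b)] For every $\ep>0$ there is $c_\ep>0$ such that
\[
\|u\|^2\le c_\ep+\ep\big(\|u\|_{1/2}^2+\Pi_0(u)\big),
\qquad u\in H_{1/2}.
\]
\end{itemize}
\end{assumption}

Let $\Hold_\alpha$ be the H\"older seminorm of order $\alpha$ for
$H$-valued functions on $[-r,0]$. We denote by $D^R_{\alpha,\beta}$ the
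set of $\va\in X$ such that
\begin{multline*}
|A^{1-\beta}\va|_C+|A^{-\beta}\dot\va|_C
+\Hold_\alpha(A^{1-\beta}\va)+\Hold_\alpha(A^{-\beta}\dot\va)\\
+\Big[\int_{-r}^0\big(\|\va(\theta)\|_{1/2}^2
+\|\dot\va(\theta)\|^2\big)\,d\theta\Big]^{1/2}\le R .
\end{multline*}

\begin{theorem}\label{th:main}
Suppose that Assumptions~\ref{as:basic} and \ref{as:diss} hold, with any
$r>0$. Then $S_t$ has a compact connected global attractor $\fA$ in
$\CL$. For all $0<\beta\le1$ and $\alpha<\min\{\beta,1/2\}$ there is
$R=R(\alpha,\beta)$ with $\fA\subset D^R_{\alpha,\beta}$. Furthermore,
\begin{itemize}
\item[\bf(A)] the fractal dimension of $\fA$ in $\CL$ is finite;
\item[\bf(B)] $S_t$ has a fractal exponential attractor $\fE$ in $\CL$.
\end{itemize}
\end{theorem}

\begin{remark}
All our hypotheses are among those of \cite[Theorem 4.2]{CR}, and the
conclusions are the same. That theorem also assumes that $m_Fr$ is small,
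where $m_F=\limsup_{\|u\|\to\infty}\|F_0(u)\|/\|u\|$. For (A) and (B) it
further assumes Lipschitz estimates for
$F_0:H_{-\gamma}\to H_{-1/2+\delta}$ and
$G:H_{1/2-\gamma}\to H_{-1/2+\delta}$ with some $\gamma,\delta>0$. We use
none of these conditions. Nor do we use the continuity of $G$ below
$H_{1/2}$, or the relation between $\Pi_0$ and $\Pi$, assumed in
\cite{CR}.
\end{remark}

The proof occupies the next two subsections.

\subsection{Existence of a global attractor}

\begin{proposition}[Absorbing ball]\label{pr:diss}
Some ball $B_0$ of $\CL$ is absorbing.
\end{proposition}

\begin{proof}
By (a), the quantity $\|u\|_{1/2}^2+\langle G(u),u\rangle$ is at least
$\min\{1-\nu,c_3\}(\|u\|_{1/2}^2+\Pi_0(u))-c_4$. So by (b), for
\emph{every} $K>0$ there is $c_K>0$ with
\[
\|u\|_{1/2}^2+\langle G(u),u\rangle\ge K\|u\|^2-c_K .
\]
Multiply the equation by $2u$, use this bound and \eqref{F-growth}, and
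add \eqref{Au}. For $V(t)=\|u(t)\|^2+\|u(t)\|_{1/2}^2$ we obtain
\[
\dot V+\|Au\|^2+2K\|u\|^2\le
2c_1\|u\|_{1/2}^2+b\big(1+|u_t|_C^2\big)+2c_K,
\]
where $b>0$ depends neither on $K$ nor on the solution. Put $a=1+be^r$,
$k=c_1+a/2$ and $2K=k^2+a$. Since
$\|Au\|^2+k^2\|u\|^2\ge2k\|u\|_{1/2}^2$, it follows that
\[
\dot V+aV\le b|u_t|_C^2+c_*,\qquad c_*=b+2c_K .
\]

Let $|\va|_{\CL}\le\rho$ and $y(t)=\rho^2e^{-t}+c_*$. Then
$\dot y+ay=be^ry+c_*$ and $V(0)<y(0)$. Suppose that $V=y$ for the first
time at $t_*>0$. Then $\|u\|^2\le y$ on $[-r,t_*]$, and so
$|u_t|_C^2\le y(t-r)\le e^ry(t)$ on $[0,t_*]$. Hence $e^{at}(V-y)$ does
not increase on $[0,t_*]$, a contradiction. Thus $V<y$ for all $t\ge0$.

In particular $V\le1+c_*$ after a time $t_\rho$. By \eqref{N-bound} and
\eqref{dot-u}, for $t\ge t_\rho+2r$ the norm $|u_t|_{\CL}$ is bounded by
a constant independent of $\rho$.
\end{proof}

From now on we fix
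\[
T=2r+1,\qquad Z=C^{1/8}([-r,0];H_{1/4}).
\]
The H\"older space $Z$ is compactly embedded in $C$ by the
Arzel\`a--Ascoli theorem.

\begin{proposition}[Smoothing of solutions]\label{pr:reg}
Let $0<\beta\le1$ and $\alpha<\min\{\beta,1/2\}$. Then $S_T$ maps each
bounded subset of $\CL$ into $D^R_{\alpha,\beta}$ for some $R$.
\end{proposition}

\begin{proof}
We may assume $\alpha>0$. All bounds below are uniform on the given set.
By \eqref{wp} and \eqref{N-bound}, $N(u_t)$ is bounded in $H$ on $[0,T]$.
So \eqref{energy} bounds the integral in the definition of
$D^R_{\alpha,\beta}$. Moreover, \eqref{smooth} bounds $u$ in
\[
C^{3/4}([1,T];H),\qquad C^\alpha([1,T];H_{1/2}),\qquad
C^\alpha([1,T];H_{1-\beta}).
\]
Let $J=[T-r,T]=[r+1,T]$. By the first of these bounds,
$t\mapsto t-\eta(u_t)$ is a $\frac34$-H\"older map from $J$ into $[1,T]$.
Hence $F(u_t)$ is H\"older in $H$ on $J$ with exponent
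$\frac9{16}>\alpha$. By the second bound and \eqref{G-lip}, $G(u(t))$ is
$\alpha$-H\"older in $H$. With the third bound this shows that
\[
A^{1-\beta}u\qquad\text{and}\qquad
A^{-\beta}\dot u=A^{-\beta}N(u_t)-A^{1-\beta}u
\]
are bounded in $C^\alpha(J;H)$. Finally, $N(u_t)-Au$ is continuous on $J$
with values in $H_{-1/2}$. So $u\in C^1(J;H_{-1/2})$ and the equation
holds at $t=T$, that is, $u_T\in X$.
\end{proof}

\begin{proposition}[Compact absorbing set]\label{pr:B}
Let $B$ be the closure in $C$ of $B'=\bigcup_{t\ge T}S_tB_0$. Then $B$ is
bounded in $\CL$, absorbing and forward invariant. It is compact and
connected in $C$. For $\va,\psi\in B$ and $t,s\ge0$,
\begin{align}
|S_t\va-S_s\va|_C&\le c|t-s|^{1/8},\label{time}\\
|\va-\psi|_{\CL}&\le c|\va-\psi|_C^{1/9}.\label{interp}
\end{align}
\end{proposition}

\begin{proof}
The ball $B_0$ absorbs itself, so by \eqref{wp} the set
$\bigcup_{t\ge0}S_tB_0$ is bounded in $\CL$. Hence $B$ is bounded in
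$\CL$ by \eqref{lsc}, and $B'\subset D^R_{1/8,1/4}$ for some $R$ by
Proposition~\ref{pr:reg}. In particular $B'$ is bounded in $Z$, so $B$ is
compact in $C$.

By \eqref{wp}, the map $(t,\va)\mapsto S_t\va$ is continuous for the norm
of $C$ when $\va$ ranges over a bounded subset of $\CL$. Therefore $B'$,
the image of $[T,\infty)\times B_0$, is connected in $C$. It is also
absorbing and forward invariant. These three properties pass to $B$, the
last by the same continuity.

The seminorm $\Hold_{1/8}$ is bounded on $B'$, hence on $B$. All segments
of a solution starting in $B$ lie in $B$, and two instants at distance at
most $r$ belong to a common segment. This gives \eqref{time} for
$|t-s|\le r$. For $|t-s|>r$ it holds because $B$ is bounded.

By \eqref{lsc}, it is enough to prove \eqref{interp} for distinct
$\va,\psi\in B'\subset D^R_{1/8,1/4}$. Let $w=\va-\psi$ and
$d=|w|_C\le d_0$, where $d_0$ is the diameter of $B$ in $C$. First,
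\[
\|w(0)\|_{1/2}\le\|w(0)\|^{1/3}\|w(0)\|_{3/4}^{2/3}\le cd^{1/3}.
\]
Next, if $\theta\in[-r,0]$ and $0<s\le r/2$, one of the points
$\theta\pm s$ lies in $[-r,0]$. Compare $\dot w(\theta)$ with the
corresponding difference quotient. Since
$\Hold_{1/8}(A^{-1/4}\dot w)\le2R$, we get
\[
\|\dot w(\theta)\|_{-1/2}\le c\big(d/s+s^{1/8}\big).
\]
For $s=\frac r2(d/d_0)^{8/9}$ the right-hand side is at most $cd^{1/9}$.
As $d\le d_0$, this proves \eqref{interp}.
\end{proof}

By \eqref{interp}, $C$ and $\CL$ induce the same topology on $B$, and by
\eqref{wp} each $S_t:B\to B$ is continuous. So the sets $S_tB$ form a
decreasing family of nonempty compact connected subsets of $\CL$. Their
intersection
\[
\fA=\bigcap_{t\ge0}S_tB
\]
is therefore nonempty, compact and connected, and each neighbourhood of
$\fA$ contains $S_tB$ for large $t$. Since $B$ is absorbing, $\fA$
attracts all bounded sets. A continuous map commutes with decreasing
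intersections of compact sets, so $S_s\fA=\bigcap_tS_{s+t}B=\fA$. Thus
$\fA$ is the global attractor. Since $\fA=S_T\fA$,
Proposition~\ref{pr:reg} gives $\fA\subset D^R_{\alpha,\beta}$.

\subsection{Dimension and exponential attractor}\label{sec:dim}

\begin{proposition}[Smoothing of differences]\label{pr:diff}
There is $\kappa>0$ such that
\[
|S_T\va-S_T\psi|_Z\le\kappa|\va-\psi|_C,\qquad \va,\psi\in B .
\]
\end{proposition}

\begin{proof}
Let $u,v$ be the corresponding solutions. Then $w=A^{-1/2}(u-v)$ solves
$\dot w+Aw=f$ with $f(t)=A^{-1/2}(N(u_t)-N(v_t))$. By \eqref{N-lip} and
\eqref{wp},
\[
\|w(0)\|+\|f\|_{L^\infty(0,T;H)}\le c|\va-\psi|_C .
\]
Apply \eqref{smooth} with $\sigma=3/4$ and $\gamma=1/8$.
\end{proof}

We now complete the proof of Theorem~\ref{th:main}. Distances and
diameters are taken in $C$ unless stated otherwise.

\emph{Covering.} The ball $\mathcal K=\{z:|z|_Z\le\kappa\}$ is precompact
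in $C$, so it is covered by a finite number $m$ of sets of diameter at
most $1/2$. If $E\subset B$ has diameter at most $d$ and $\va\in E$, then
$S_TE\subset S_T\va+d\mathcal K$ by Proposition~\ref{pr:diff}. Hence
$S_TE$ is a union of at most $m$ subsets of $B$ of diameter at most
$d/2$. By induction, $S_{nT}B$ is a union of at most $m^n$ nonempty sets
of diameter at most $2^{-n}d_0$. Choosing a point in each, we obtain sets
$E_n$, $n\ge0$, with
\begin{equation}\label{net}
E_n\subset S_{nT}B,\qquad \#E_n\le m^n,\qquad
\dist_C(\va,E_n)\le2^{-n}d_0\quad\text{for }\va\in S_{nT}B .
\end{equation}
Define
\[
\fE=\overline{\{S_t\va:\ t\ge0,\ \va\in E_n,\ n\ge0\}}\subset B .
\]
This set is compact in $\CL$ and forward invariant. It contains $\fA$ by
\eqref{net}.

\emph{Attraction.} If $nT\le t<(n+1)T$, then $S_tB\subset S_{nT}B$. By
\eqref{net} and \eqref{interp},
\[
\sup_{\va\in B}\dist_{\CL}(S_t\va,\fE)\le c\,2^{-t/(9T)} .
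\]
Since $B$ is absorbing, $\fE$ attracts every bounded set exponentially.

\emph{Dimension.} Let $n\ge1$. We have $S_tE_k\subset S_{nT}B$ whenever
$k\ge n$ or $t\ge nT$. Therefore
\[
\fE\subset S_{nT}B\,\cup\,
\{S_t\va:\ 0\le t\le nT,\ \va\in E_0\cup\dots\cup E_{n-1}\},
\]
because the right-hand side is closed. Approximate the first set by
$E_n$. In the second, restrict $t$ to multiples of $2^{-8n}T$. By
\eqref{net} and \eqref{time}, this gives at most
\[
m^n+nm^n(n2^{8n}+1)\le3n^2(2^8m)^n
\]
points of $B$ such that each point of $\fE$ lies within $c2^{-n}$ of one
of them. By \eqref{interp}, the balls of $\CL$ of radius $c2^{-n/9}$
centred at these points cover $\fE$. The constants do not depend on $n$.
Hence, in $\CL$,
\[
\dim_f\fA\le\dim_f\fE\le9(8+\log_2m)<\infty .
\]
This proves (A) and (B), and with them Theorem~\ref{th:main}. \qed

\appendix
\section{Appendix}

We first fix the terminology, which agrees with \cite{CR}.

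\begin{definition}[Absorbing set and global attractor]
A set $B\subset\CL$ is \emph{forward invariant} if $S_tB\subset B$ for
all $t\ge0$. It is \emph{absorbing} if, for each bounded $D\subset\CL$,
we have $S_tD\subset B$ for all large $t$. A \emph{global attractor} is a
closed bounded set $\fA$ such that $S_t\fA=\fA$ for all $t\ge0$ and
$\sup_{\va\in D}\dist_{\CL}(S_t\va,\fA)\to0$ as $t\to\infty$ for each
bounded $D$.
\end{definition}

\begin{definition}[Dimension and exponential attractor]
The \emph{fractal dimension} of a compact set $E$ is
\[
\dim_fE=\limsup_{\ep\to0}\frac{\ln n(E,\ep)}{\ln(1/\ep)},
\]
where $n(E,\ep)$ is the least number of closed $\ep$-balls covering $E$.
A \emph{fractal exponential attractor} is a compact forward invariant set
$\fE$ of finite fractal dimension such that, for each bounded
$D\subset\CL$ and suitable $c_D,\gamma_D,t_D>0$,
\[
\sup_{\va\in D}\dist_{\CL}(S_t\va,\fE)\le c_De^{-\gamma_D(t-t_D)},
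\qquad t\ge t_D .
\]
\end{definition}

The following properties of the linear equation are classical; see
\cite[Chapter II]{Te} for (i) and \cite[Chapters 1 and 3]{He} for (ii).

\begin{proposition}[Linear equation]\label{pr:lin}
Let $A$ satisfy {\rm(A)}, and let $f\in L^\infty(0,T;H)$.
\begin{itemize}
\item[\rm(i)] For each initial value $w(0)\in H_{1/2}$, the equation
$\dot w+Aw=f$ has a unique solution
$w\in W_T\subset C([0,T];H_{1/2})$, given by Duhamel's formula. The
function $\|w\|_{1/2}^2$ is absolutely continuous with derivative
$2\langle\dot w,Aw\rangle$, and
\begin{equation}\label{energy}
\|w(t)\|_{1/2}^2+\int_0^t\big(\|\dot w\|^2+\|Aw\|^2\big)\,ds
=\|w(0)\|_{1/2}^2+\int_0^t\|f\|^2\,ds .
\end{equation}
\item[\rm(ii)] If $T>1$, $\sigma\ge0$, $\gamma>0$ and $\sigma+\gamma<1$,
then
\begin{equation}\label{smooth}
\|w\|_{C^\gamma([1,T];H_\sigma)}\le
c(\sigma,\gamma,T)\big(\|w(0)\|+\|f\|_{L^\infty(0,T;H)}\big).
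\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows by expansion in eigenvectors of $A$. One solves the
scalar equations $\dot w_k+\lambda_kw_k=f_k$, squares them, integrates
and sums over $k$.

For (ii), the spectral theorem gives $\|A^\mu e^{-tA}\|\le t^{-\mu}$ and
$\|A^{-\mu}(1-e^{-tA})\|\le t^\mu$ for $0\le\mu<1$. By Duhamel's formula
on $[0,t]$ and on $[t,t+\tau]$,
\begin{align*}
\|w(t)\|_\mu&\le t^{-\mu}\|w(0)\|
+\frac{t^{1-\mu}}{1-\mu}\|f\|_{L^\infty(0,T;H)},\\
\|w(t+\tau)-w(t)\|_\sigma&\le\tau^\gamma\|w(t)\|_{\sigma+\gamma}
+\frac{\tau^{1-\sigma}}{1-\sigma}\|f\|_{L^\infty(0,T;H)} .
\end{align*}
For $1\le t\le t+\tau\le T$, use the first line with $\mu=\sigma$ and
$\mu=\sigma+\gamma$, and note that $1-\sigma>\gamma$.
\end{proof}

\end{document}
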